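\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Reading the length of a braid, one zigzag at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Wiest's theorem that the extreme winding numbers
in the curve diagram of a braid are its Garside infimum and supremum. The
proof repeats a single local move, which pulls one zigzag straight.
\end{abstract}
\maketitle

\section{Introduction}

Why should the winding of a curve diagram determine the Garside length of a
braid? Wiest~\cite{W} proved that it does. Here we deduce his theorem from
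one observation: a zigzag carrying the largest winding number can be pulled
straight by a local shear, which makes only negative crossings and alters no
other winding number.

The proof in~\cite{W} removes a whole Garside factor at each step. To find
that factor, it sorts the segments of the diagram into four types, defines a
partial order on the punctures, and uses a linear extension to put all the
segments in a normal position simultaneously. It then follows the largest and
the smallest labels separately through a three-step motion. A further argument
bounds the effect of an arbitrary Garside generator. Ito~\cite{Ito} follows
the same scheme for Artin groups of type~$B$. There is also a homological
counterpart of the theorem, proved with normal forms \cite{BT,LQ}. We shall
need no classification of segments, no order on the punctures, no description
of Garside generators and no normal form. We only have to decide whether a
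braid is positive, and we look at one segment at a time.

Several ingredients are borrowed. The use of the half twist and of the mirror
image comes from~\cite{W}, as does the idea of moving punctures first
vertically and then horizontally. That positive crossings cannot lower winding
numbers is observed in \cite[Section~2.2]{GMW}. Graded curves, and their
normal position with respect to vertical lines, appear in~\cite{KS}. Our move
is a relative of the usual way of cancelling a cup against a cap in a string
diagram, by sliding the obstacles past each other (see for
instance~\cite{DV}). The point here is that all the resulting crossings have
the same sign.

We now fix notation. Let $n\geqslant2$. We view $B_n$ as the group of
diffeotopy classes of compactly supported diffeomorphisms of $\C$ permuting
the punctures $1,\dots,n$. It acts on the right, and $\sigma_i$ is a clockwise
half twist. (In~\cite{W} the surface is a disk. This makes no difference, as
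the open disk maps onto the plane by a diffeomorphism taking vertical chords to
vertical lines.) A braid is \emph{positive} if it is a product, possibly empty,
of letters $\sigma_i$, and \emph{negative} if its inverse is positive. We write
$\beta\preccurlyeq\beta'$ if $\beta^{-1}\beta'$ is positive. The clockwise half
turn of all the punctures is denoted $\Delta$; conjugation by it permutes
the~$\sigma_i$. Put
\[
\inf(\beta)=\max\{k:\Delta^k\preccurlyeq\beta\},\qquad
\sup(\beta)=\min\{k:\beta\preccurlyeq\Delta^k\}.
\]
The \emph{Garside length} of $\beta$ is its word length with respect to the
positive divisors of~$\Delta$. It is classical that this length equals
$\max(\sup(\beta),0)-\min(\inf(\beta),0)$ \cite{EM,Ch}. As in~\cite{W}, this
formula serves to pass from $\inf$ and $\sup$ to the length.

A \emph{curve diagram} of $\beta$ is the image of the ray $(-\infty,n]$ under
a diffeomorphism representing $\beta$. The image of $E=[1,n]$ is its
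\emph{solid part}, and the remainder is its \emph{dashed part}. The diagram is
\emph{reduced} if it has no vertical tangency at a puncture, has as few
vertical tangencies as possible, and, subject to this, has as few as possible
on the solid part.\footnote{In~\cite{W} the intersections with the real line
are minimized too, which we do not need. Our last condition is left implicit
there. It assigns a U-turn at the first puncture to the dashed part. Without
it, the one tangency of $\sigma_1\in B_2$ could slide onto the solid part and
create a label~$0$, although $\inf(\sigma_1)=1$.} We write $D_\beta$ for the
solid part of a reduced diagram of~$\beta$.

\section{Labelled arcs and the main result}

Along a curve diagram, let $T$ be the angle of the tangent, measured clockwise
in units of $\pi$, and lifted to a continuous real function which is $0$ far
to the left. The \emph{label} of a point is the integer nearest to $T$, with
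half-integers rounded down. So the label rises by one when the curve turns
right through the vertical, and falls by one when it turns left through the
vertical. Let $SL(\beta)$ and $LL(\beta)$ be the smallest and largest labels
on~$D_\beta$.

\begin{theorem}[Wiest]\label{T:main}
Every braid $\beta$ satisfies $SL(\beta)=\inf(\beta)$ and
$LL(\beta)=\sup(\beta)$. Consequently its Garside length is
$\max(LL(\beta),0)-\min(SL(\beta),0)$.
\end{theorem}

It is convenient to drop the dashed part and let the punctures move. An
\emph{arc} is a smooth embedding $\alpha=(x,y)\colon[1,n]\to\C$ together with
a continuous lift $T$ of its tangent angle, which defines labels as above. Its
\emph{punctures} are $\alpha(1),\dots,\alpha(n)$. We regard $E$ as an arc with
$T=0$. The space of arcs is contractible. Indeed, letting $r$ go from $1$ to
$0$ in
\[
s\mapsto\alpha(1)+r^{-1}\bigl(\alpha(1+r(s-1))-\alpha(1)\bigr)
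\]
retracts it onto the straight arcs, which are parametrized by
$(\alpha(1),|\alpha'(1)|,T(1))\in\C\times\R_{>0}\times\R$.

Hence an arc whose punctures have distinct abscissae \emph{represents} a
well-defined braid, the one traced by the punctures along any path of arcs
starting at $E$. This braid is read from the crossings: when the $i$th and
$(i+1)$st punctures from the left change places, we write $\sigma_i$ if the
upper one passes from left to right, and $\sigma_i^{-1}$ otherwise. A
\emph{vertical shear} $(x,y)\mapsto(x,y+g(x))$ changes neither the braid nor
any label. Nor does an increasing reparametrization of the $x$-axis. These two
operations can bring the punctures to $1,\dots,n$.

A compactly supported diffeotopy of the plane starting at the identity moves
$E$ along a path of arcs, and every path of arcs starting at $E$ extends to
such a diffeotopy. Thus the arcs which represent $\beta$ and have their
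punctures at $1,\dots,n$ are exactly the labelled solid parts of the curve
diagrams of~$\beta$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use two lemmas. The first is the heart of the matter.

\begin{lemma}\label{L:positive}
A braid is positive if and only if it is represented by an arc with no
negative label.
\end{lemma}

The second says that reducing a diagram cannot lower its smallest label. This
is used without comment in~\cite{W}, and we check it in
Section~\ref{S:reduction}.

\begin{lemma}\label{L:reduction}
Every arc representing $\beta$ carries the label $SL(\beta)$.
\end{lemma}

By Lemma~\ref{L:reduction}, $SL(\beta)\geqslant k$ if and only if some arc
representing $\beta$ has all its labels at least $k$. A clockwise half turn of
an arc adds $1$ to its labels and multiplies its braid on the right by
$\Delta$. So Lemma~\ref{L:positive} gives
\[
SL(\beta)\geqslant k\iff\beta\Delta^{-k}\text{ is positive}
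\iff\Delta^k\preccurlyeq\beta ,
\]
that is, $SL(\beta)=\inf(\beta)$. Reflection in the real axis takes $D_\beta$
to $D_{\ol\beta}$, where $\beta\mapsto\ol\beta$ is the automorphism inverting
every $\sigma_i$, and it changes the sign of $T$. Hence
$LL(\beta)=-SL(\ol\beta)=-\inf(\ol\beta)=\sup(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:positive}]
An arc has no negative label exactly when $T>-\frac12$ everywhere.

The arc $E$ has this property. Given an arc with this property representing
$\beta$, we make one representing $\beta\sigma_i$. By a vertical shear, put
the $i$th puncture from the left at height $1$ and all the others at height
$0$. Then apply $(x,y)\mapsto(x+ty,y)$, increasing $t$ until this puncture has
just passed over the next one. Every tangent vector turns clockwise or stays
fixed, so $T$ does not decrease. This proves the ``only if'' part.

For the converse, call an arc \emph{generic} if its punctures have distinct
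abscissae and $x'$ has finitely many zeros, each a change of sign and none at
a puncture. These vertical tangencies cut the arc into closed
\emph{segments}, each with a constant label on its interior. The labels of
adjacent segments differ by one.

\begin{sublemma}\label{L:zigzag}
Let $A$ be a segment of a generic arc carrying the largest label~$k$. The arc
can be deformed to another generic arc, making only negative crossings, so
that $A$ acquires the label $k-1$ and all other points keep their labels.
\end{sublemma}

Grant this, and take an arc with $T>-\frac12$. After a small perturbation it
is generic. We show that its braid $\beta$ is positive by induction on the sum
of the labels of its segments. If the sum is $0$, then $|T|<\frac12$, and
linear interpolation joins the arc to $E$ without crossings, so $\beta=1$.
Otherwise $k\geqslant1$. The sublemma then gives an arc with no negative label
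and a smaller sum, representing $\beta\nu$ with $\nu$ negative. By induction
$\beta\nu$ is positive, and so is $\beta=(\beta\nu)\nu^{-1}$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\fill[gray!20] (0,-0.4) rectangle (4,0.4);
\draw (4.6,-1.3) .. controls (2,-1.3) and (0.3,-1.1) .. (0.3,-0.25);
\draw[very thick] (0.3,-0.25) .. controls (0.3,0.05) and (3.7,-0.05)
  .. (3.7,0.25);
\draw[->] (3.7,0.25) .. controls (3.7,1.1) and (2,1.3) .. (-0.6,1.3);
\fill (1.4,-0.7) circle (2pt);
\fill (2.6,0.7) circle (2pt);
\draw[->] (1.6,-0.7) -- (2.4,-0.7);
\draw[->] (2.4,0.7) -- (1.6,0.7);
\node at (1.1,0.17) {\small $A$};
\node at (-0.3,0) {\small $R$};
\node at (5.4,0) {$\longrightarrow$};
\begin{scope}[xshift=6.8cm]
\fill[gray!20] (0,-0.4) rectangle (4,0.4);
\draw[->] (4.6,-1.3) .. controls (3.7,-1.3) and (3.45,-0.9) .. (3.3,-0.4)
  .. controls (3.2,-0.05) and (0.8,0.05) .. (0.7,0.4)
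  .. controls (0.55,0.9) and (0.3,1.3) .. (-0.6,1.3);
\fill (3.8,-0.7) circle (2pt);
\fill (0.2,0.7) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Shearing the box $R$ removes the zigzag. Whatever lies above the box
slides left past whatever lies below it. Of the rest of the arc, only two
punctures are drawn.}\label{F:zigzag}
\end{figure}

\begin{proof}[Proof of Sublemma~\ref{L:zigzag}]
We put $A$ in a thin box and then shear the box (Figure~\ref{F:zigzag}).
Turning the page upside down preserves the signs of turns and of crossings, so
we may assume that $A$ runs from left to right. It is the graph of a function
$f$ on an interval $[a,b]$. Any adjacent segment has label $k-1$. So at an end
of $A$ which is not an end of the arc, the tangent points straight up and
$f'\to+\infty$. Prolong $A$ past each such end by a short piece which points
up and to the left and projects into the set where $f'>1$. Call the result
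$A^+$, and choose $\varepsilon>0$ so that the rest of the arc is at distance
at least $2\varepsilon$ from~$A$.

\emph{The box.} Choose a smooth $g\colon\R\to\R$ such that, on $[a,b]$,
\[
|f-g|<\varepsilon,\qquad g'<f',\qquad g'>0\ \text{ wherever }f'>1 .
\]
(Take $g(a)=f(a)$, and let $g'$ be within $1/(2M)$ of the continuous function
$\min(f',M)-1/M$, with $M$ large.) Apply the vertical shear
$(x,y)\mapsto(x,y-g(x))$. It replaces $y'$ by $y'-g'x'$, which is positive all
along $A^+$. Now $A$ lies in $[a,b]\times J$, where
$J=(-\varepsilon,\varepsilon)$, and the closure of the rest of the arc beyond
$A^+$ misses $[a,b]\times\ol J$. So for a slightly larger open interval
$I\supset[a,b]$, the box $R=I\times J$ contains $A$ and meets the arc only in
points of~$A^+$.

\emph{The shear.} Take smooth functions $\chi$ and $\rho$ on $\R$ such that
$\chi$ is positive on $I$ and zero elsewhere, and $\rho'$ is positive on $J$
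and zero elsewhere. Let the arc flow along the vector field
$-\chi(x)\rho(y)\,\partial_x$. Outside the strip $I\times\R$, the flow fixes
all points and tangent vectors. Inside the strip, in the coordinate
$u=\int dx/\chi$, it acts on points and tangent vectors by
\[
(u,y)\mapsto(u-t\rho(y),\,y),\qquad
(u',y')\mapsto(u'-t\rho'(y)\,y',\,y').
\]

Since $\rho$ is nondecreasing, the first formula shows that whenever two
punctures cross, the upper one passes from right to left. So all crossings are
negative. (If several punctures line up at once, they perform a negative half
twist.)

By the second formula, the sign of $x'$ never changes outside $R$, so neither
do the labels there. Inside $R$ we have $\rho'(y)\,y'>0$, so $u'$ decreases
linearly in $t$. On the added pieces $u'$ was negative already, and they keep
their label. On the compact segment $A$ it becomes negative for all large $t$.
As $y'$ stays positive, the tangents of $A$ have turned counterclockwise just
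past the vertical, and $A$ now has label $k-1$. We stop at a large time when
the punctures have distinct abscissae.
\end{proof}

\section{What does reduction do to the labels?}\label{S:reduction}

It remains to prove Lemma~\ref{L:reduction}. For $1\leqslant j<n$, let $V_j$
be a vertical line between the punctures $j$ and $j+1$. A \emph{bigon} of a
curve diagram transverse to these lines is a closed disk without punctures,
bounded by a piece of the diagram and a piece of a line. We use the standard
uniqueness of minimal position.

\begin{fact}[{\cite[Section~1.2 and Lemma~2.9]{FM}}]\label{F:minimal}
Removing innermost bigons one by one makes any transverse diagram bigon-free.
Two bigon-free diagrams of the same braid differ by a compactly supported
homeomorphism which fixes the punctures and maps each $V_j$ to itself.
\end{fact}

(The cited lemma is applied, in a large disk, to the collection formed by the
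lines and the $n$ pieces into which the punctures cut the diagram.)

\begin{proof}[Proof of Lemma~\ref{L:reduction}]
We may assume that the given arc is the solid part of a curve diagram of
$\beta$. Choose the $V_j$ transverse to this diagram and to the reduced one.
The \emph{list} of a transverse diagram is the sequence of its labels at its
intersections with the lines. Removing a bigon deletes two entries of the
list. It leaves the others unchanged, since the tangents at those points do
not move.

The lines cut the plane into regions containing one puncture each. So a
bigon-free diagram can be straightened inside each region, until a piece has
one vertical tangency if it returns to the line it came from, and none
otherwise. If the piece where the solid part begins has a tangency, we put it
on the dashed side. Call the result $S$. The list of $S$ starts with $0$. It
stays constant across a region, and changes by $\pm1$ along a returning piece,
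with a sign determined by the side of the line and by which end of the piece
is higher. By Fact~\ref{F:minimal}, this list depends only on~$\beta$. Let
$w_1,\dots,w_m$ be its entries on the solid part.

Thus the list of $S$ is a subsequence of the list of every transverse diagram
of $\beta$, with $w_1,\dots,w_m$ on the solid part. Labels change by at most
one at a tangency, so no diagram has fewer tangencies than $S$, either in all
or on the solid part. Hence $D_\beta$ has exactly $\sum_i|w_{i+1}-w_i|$
tangencies. A label below $\min_iw_i$ would require more. So
$SL(\beta)=\min_iw_i$, and this label occurs on the given arc.
\end{proof}

\section{Outlook}

Lemma~\ref{L:positive} does not ask for a reduced diagram. Its proof turns any
generic arc without negative labels directly into a positive word, with no
tightening between the steps. Ito and Wiest~\cite{IW} showed that a different
labelling, by wall crossings, detects the infimum and supremum for the dual
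Garside structure. Their proof also removes a whole factor at each step.

\begin{question}
Is there a local move, like that of Sublemma~\ref{L:zigzag}, which proves the
theorem of Ito and Wiest?
\end{question}

\begin{thebibliography}{99}

\bibitem{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian
singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem{Ch} R.~Charney, \emph{Geodesic automation and growth functions for
Artin groups of finite type}, Math. Ann. \textbf{301} (1995), 307--324.

\bibitem{DV} L.~Dunn and J.~Vicary, \emph{Coherence for Frobenius
pseudomonoids and the geometry of linear proofs}, arXiv:1601.05372.

\bibitem{EM} E.~A.~Elrifai and H.~R.~Morton, \emph{Algorithms for positive
braids}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 479--497.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

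\bibitem{GMW} J.~Gonz\'alez-Meneses and B.~Wiest, \emph{Reducible braids and
Garside theory}, arXiv:1008.0238.

\bibitem{Ito} T.~Ito, \emph{Curve diagrams for Artin groups of type $B$},
Hokkaido Math. J. \textbf{45} (2016), 383--398.

\bibitem{IW} T.~Ito and B.~Wiest, \emph{Lawrence--Krammer--Bigelow
representations and dual Garside length of braids}, arXiv:1201.0957.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and
braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{LQ} A.~M.~Licata and H.~Queffelec, \emph{Braid groups of type ADE,
Garside monoids, and the categorified root lattice}, arXiv:1703.06011.

\bibitem{W} B.~Wiest, \emph{How to read the length of a braid from its curve
diagram}, Groups Geom. Dyn. \textbf{5} (2011), 673--681; arXiv:0904.0224.

\end{thebibliography}

\end{document}
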